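\documentclass[a4paper,leqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ds}{{(-\Delta)}^s}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{A short proof of the superharmonicity of the first fractional eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the first Dirichlet eigenfunction of $\Ds$ is superharmonic, in any bounded domain and any dimension. For $s\in(1/2,1)$ it consists of the weak maximum principle and one scalar integral. A short iteration covers the remaining values of $s$.
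\end{abstract}

\maketitle

\section{Introduction}

For $s\in(0,1)$, the fractional Laplacian of $u\in C^\infty_c(\R^n)$ is
\begin{equation}\label{def}
\Ds u(x):=c_{n,s}\;\mathrm{p.v.}\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\;dy,
\qquad c_{n,s}:=\frac{4^s\,\Gamma(n/2+s)}{\pi^{n/2}\,|\Gamma(-s)|}.
\end{equation}
Its Fourier symbol is $|\xi|^{2s}$, and its bilinear form on the Sobolev space $H^s(\R^n)$ is
\begin{equation}\label{form}
\cE(u,w):=\frac{c_{n,s}}2\int_{\R^n}\int_{\R^n}\frac{\big(u(x)-u(y)\big)\big(w(x)-w(y)\big)}{|x-y|^{n+2s}}\;dy\;dx
=\int_{\R^n}|\xi|^{2s}\,\widehat u\;\overline{\widehat w}\;d\xi,
\end{equation}
see \cite[Propositions 3.3 and 3.4]{DPV}. Given a bounded domain $\Omega\subset\R^n$, with no assumption on its boundary, let
\[
\cH^s_0(\Omega):=\big\{u\in H^s(\R^n):u=0\text{ a.e. in }\R^n\setminus\Omega\big\}.
\]
The first eigenvalue $\lambda>0$ is the minimum of $\cE(u,u)$ among the $u\in\cH^s_0(\Omega)$ of unit $L^2$ norm, and the first eigenfunction $\phi$ is the nonnegative minimizer. It satisfies
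\begin{equation}\label{eigen}
\cE(\phi,w)=\lambda\int_{\R^n}\phi\,w\qquad\text{for all }w\in\cH^s_0(\Omega).
\end{equation}

Ba\~nuelos, Kulczycki, and M\'endez-Hern\'andez \cite[Conjecture 1.1]{BKM} conjectured that $\phi$ is concave in $\Omega=(-1,1)$. In higher dimensions one asks whether $\phi$ is superharmonic. The case $s=\frac12$ is due to Ba\~nuelos and Kulczycki \cite[Theorem 4.7]{BK}, and the case $1/s\in\N$ to Ka\ss mann and Silvestre \cite{KS} and to Ba\~nuelos and DeBlassie \cite{BD}. Abatangelo and Jarohs \cite[Theorems 1.1 and 1.2]{AJ} showed, with the help of a computer, that $-\Delta\phi>0$ in the unit ball for $s\in(\frac12,1)$ and $1\leq n\leq11$. Recently, De Nitti, Fern\'andez-Real, Grube, and Prasad \cite[Theorem 1.1]{DFGP} settled the question by proving $-\Delta\phi>\lambda^{1/s}\phi$ for all $s$ and in arbitrary open sets.

The purpose of this note is to give a simpler proof of the following two statements, which contain those of \cite{AJ}.

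\begin{theorem}\label{thm:interval}
Let $s\in(0,1)$ and $\Omega=(-1,1)$. Then $\phi''<0$ in $(-1,1)$.
\end{theorem}

This is a special case of the next result.

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$, $n\geq1$, and let $\Omega\subset\R^n$ be a bounded domain. Then
\[
-\Delta\phi\geq\lambda^{1/s}\phi>0\qquad\text{in }\Omega.
\]
\end{theorem}

Only the proof is new: the inequality, with this constant, comes from \cite{DFGP}. That paper also contains further results which we do not reprove, among them the strictness of the first inequality and an extension to other operators.

The proof in \cite{DFGP} has three steps. First, $\mu=\lambda\phi-\Ds\phi$ is shown to be a nonnegative tempered measure supported outside $\Omega$. Second, $r\mapsto(r-\lambda^{1/s})/(r^s-\lambda)$ is shown to be a complete Bernstein function; this uses the conjugation theorem \cite[Proposition 7.1]{SSV}, which rests on the Nevanlinna--Pick representation. Third, $-\Delta\phi-\lambda^{1/s}\phi$ is written as a superposition of Bessel potentials of $\mu$.

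Our strategy is to regard $-\Delta$ as the power $1/s$ of $\Ds$, and to expand it in resolvents of $\Ds$ rather than of $-\Delta$. For $s>\frac12$ this gives, in the sense of distributions in $\Omega$ and with a constant $k>0$,
\begin{equation}\label{idea}
-\Delta\phi=\lambda^{1/s}\phi+k\int_0^\infty\frac{t^{1/s}}{t+\lambda}\,(u_t-\phi)\;dt,
\qquad u_t:=(t+\lambda)\big(t+\Ds\big)^{-1}\phi,
\end{equation}
where the resolvent is taken in $\R^n$. The weight is visibly positive, and $u_t\geq\phi$ by the weak maximum principle. No Bernstein functions, potentials of measures, or kernel estimates are needed. Both facts are proved in Section \ref{sec:setup}, after which we distinguish two cases:
\begin{itemize}
\item for $s\in(\frac12,1)$, the range of \cite{AJ}, the conclusion is immediate: see Section \ref{sec:large};
\item for $s\in(0,\frac12]$ we add the iteration of Ka\ss mann and Silvestre \cite{KS}: see Section \ref{sec:small}.
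\end{itemize}
We use the well-known fact that $\phi\in C^\infty(\Omega)$, whose proof is recalled in Appendix \ref{app}.

The ingredients of \eqref{idea} are classical. The expansion is Balakrishnan's formula for fractional powers \cite{B}. The inequality $u_t\geq\phi$ is the domination of the Dirichlet resolvent by the free one, familiar from the theory of Dirichlet forms \cite{FOT}. Comparing the power of a restricted operator with the restriction of its power is the theme of Musina and Nazarov \cite{MN1,MN2}, who start from $-\Delta$; the sign of their comparison of quadratic forms changes as the exponent crosses $1$. Finally, the inequalities $Q_p\geq0$ below are contained in \cite[Theorem 1.3]{DFGP}, and a divided-difference identity akin to \eqref{scalar} is used in \cite[Section 3]{DFGP} to recognize complete Bernstein functions.

\subsection{Notations}
Functions of $x$ are real-valued, $(\cdot,\cdot)$ is the scalar product of $L^2(\R^n)$, and $\widehat u$ is the unitary Fourier transform of $u$. We write $u^\pm=\max\{\pm u,0\}$ and recall that $u^\pm\in H^s(\R^n)$ whenever $u\in H^s(\R^n)$. For $p\geq1$ we set
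\[
Q_p(w):=\int_{\R^n}\big(|\xi|^{2sp}-\lambda^p\big)\,\widehat\phi\;\overline{\widehat w}\;d\xi.
\]
The integral converges absolutely for $w\in C^\infty_c(\R^n)$ and, if $p=1$, for all $w\in H^s(\R^n)$. In this notation \eqref{eigen} says that $Q_1=0$ on $\cH^s_0(\Omega)$.

\section{Set-up of the proof of Theorems \ref{thm:interval} and \ref{thm:main}}\label{sec:setup}

\subsection{Comparison with the resolvent}
For $t>0$, the function $u_t$ in \eqref{idea} is defined by
\begin{equation}\label{ut}
\widehat{u_t}=\frac{t+\lambda}{t+|\xi|^{2s}}\,\widehat\phi,
\qquad\text{so that}\qquad
\widehat{u_t}-\widehat\phi=\frac{\lambda-|\xi|^{2s}}{t+|\xi|^{2s}}\,\widehat\phi.
\end{equation}
The multiplier is real, even, and bounded, so $u_t$ is real-valued and belongs to $H^s(\R^n)$.

\begin{lemma}\label{lem:comparison}
For $s\in(0,1)$ and $t>0$ we have $u_t\geq\phi$ a.e. in $\R^n$.
\end{lemma}

\begin{proof}
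Since $r\mapsto r^-$ is nonincreasing, the double integral in \eqref{form} shows that $\cE(v,v^-)\leq0$ for all $v\in H^s(\R^n)$. As $(v,v^-)=-\|v^-\|_{L^2}^2$, we have the weak maximum principle
\begin{equation}\label{mp}
\cE(v,v^-)+t\,(v,v^-)\geq0\quad\Longrightarrow\quad v\geq0.
\end{equation}
By \eqref{ut} and \eqref{eigen}, respectively,
\begin{align*}
\cE(u_t,w)+t\,(u_t,w)&=(t+\lambda)(\phi,w)&&\text{for all }w\in H^s(\R^n),\\
\cE(\phi,w)+t\,(\phi,w)&=(t+\lambda)(\phi,w)&&\text{for all }w\in\cH^s_0(\Omega).
\end{align*}
Taking $w=u_t^-$ in the first equation gives $u_t\geq0$, by \eqref{mp} and $\phi\geq0$. Hence $v=u_t-\phi$ is nonnegative outside $\Omega$, that is, $v^-\in\cH^s_0(\Omega)$. We may then take $w=v^-$ in both equations and subtract them, and \eqref{mp} gives $v\geq0$.
\end{proof}

\subsection{Representation of the powers between $1$ and $2$}

\begin{proposition}\label{prop:rep}
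Let $s\in(0,1)$ and $p\in(1,2)$. There is $k_p>0$ such that
\[
Q_p(\psi)=k_p\int_0^\infty\frac{t^p}{t+\lambda}\,(u_t-\phi,\psi)\;dt
\qquad\text{for all }\psi\in C^\infty_c(\Omega).
\]
In particular, $Q_p(\psi)\geq0$ if $\psi\geq0$.
\end{proposition}

\begin{proof}
As $1<p<2$, the number $1/k_p:=\int_0^\infty\tau^{p-2}(1+\tau)^{-1}\,d\tau$ is finite. The substitution $t=z\tau$ gives
\begin{equation}\label{power}
z^p=k_p\int_0^\infty\frac{z^2}{t+z}\,t^{p-2}\;dt\qquad\text{for }z>0.
\end{equation}
We subtract the same formula with $\lambda$ in place of $z$. Since $\frac{z^2}{t+z}=z-t+\frac{t^2}{t+z}$, the result is
\begin{equation}\label{scalar}
z^p-\lambda^p=k_p\int_0^\infty\bigg[(z-\lambda)+\frac{t^2}{t+\lambda}\,\frac{\lambda-z}{t+z}\bigg]\,t^{p-2}\;dt.
\end{equation}
Now put $z=|\xi|^{2s}$, multiply by $\widehat\phi\;\overline{\widehat\psi}$, and integrate in $\xi$. The bracket equals $\frac{z^2}{t+z}-\frac{\lambda^2}{t+\lambda}$, so by \eqref{power} the double integral of the absolute value is at most $\int_{\R^n}(|\xi|^{2sp}+\lambda^p)\,|\widehat\phi|\,|\widehat\psi|\,d\xi<\infty$. Fubini's theorem and \eqref{ut} yield
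\[
Q_p(\psi)=k_p\int_0^\infty\bigg[Q_1(\psi)+\frac{t^2}{t+\lambda}\,(u_t-\phi,\psi)\bigg]\,t^{p-2}\;dt,
\]
and $Q_1(\psi)=0$ by \eqref{eigen}. The last claim follows from Lemma \ref{lem:comparison}.
\end{proof}

\section{The case $s>1/2$}\label{sec:large}

Here $p=1/s$ lies in $(1,2)$. By Plancherel's theorem and Proposition \ref{prop:rep},
\begin{equation}\label{goal}
\int_\Omega\phi\,\big(-\Delta\psi-\lambda^{1/s}\psi\big)=Q_{1/s}(\psi)\geq0
\qquad\text{for all }0\leq\psi\in C^\infty_c(\Omega).
\end{equation}
As $\phi$ is smooth in $\Omega$, this means that $-\Delta\phi\geq\lambda^{1/s}\phi$ at every point of $\Omega$. In particular $\phi$ is superharmonic, nonnegative, and not identically zero, so $\phi>0$ in $\Omega$ by the classical strong minimum principle. This proves Theorems \ref{thm:interval} and \ref{thm:main} for $s\in(\frac12,1)$, and with them both theorems of \cite{AJ}. \qed

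\section{The case $s\leq1/2$}\label{sec:small}

The next lemma raises the exponent by one. It is the iteration of \cite{KS}, in weak form and started from an exponent that need not be an integer.

\begin{lemma}\label{lem:step}
Let $1\leq p<1/s$ and $0\leq\psi\in C^\infty_c(\Omega)$. Then $Q_{p+1}(\psi)\geq\lambda\,Q_p(\psi)$.
\end{lemma}

\begin{proof}
Let $h=(-\Delta)^{sp}\psi\in H^s(\R^n)$. The identity $z^{p+1}-\lambda^{p+1}=\lambda(z^p-\lambda^p)+(z-\lambda)z^p$ gives
\[
Q_{p+1}(\psi)=\lambda\,Q_p(\psi)+Q_1(h).
\]
Since $sp\in(0,1)$, formula \eqref{def} with $sp$ in place of $s$ shows that $h\leq0$ outside $\Omega$. Thus $h^+\in\cH^s_0(\Omega)$ and $Q_1(h^+)=0$. By \eqref{ut}, dominated convergence with majorant $(|\xi|^{2s}+\lambda)\,|\widehat\phi|\,|\widehat{h^-}|$, and Lemma \ref{lem:comparison},
\[
Q_1(h)=-Q_1(h^-)=\lim_{t\to\infty}t\,(u_t-\phi,h^-)\geq0.\qedhere
\]
\end{proof}

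Write $1/s=p+m$ with $p\in[1,2)$ and $m\in\N$, and let $0\leq\psi\in C^\infty_c(\Omega)$. We have $Q_p(\psi)\geq0$, by \eqref{eigen} if $p=1$ and by Proposition \ref{prop:rep} otherwise. Lemma \ref{lem:step}, applied with the exponents $p,\ldots,p+m-1$, gives $Q_{1/s}(\psi)\geq\lambda^mQ_p(\psi)\geq0$. This is \eqref{goal}, and Theorems \ref{thm:interval} and \ref{thm:main} follow as in Section \ref{sec:large}. \qed

\appendix

\section{Interior smoothness of the eigenfunction}\label{app}

By \eqref{eigen}, the tempered distribution $f=\Ds\phi-\lambda\phi$ vanishes in $\Omega$. Choose $\chi\in C^\infty_c(\R^n)$ equal to $1$ in a neighbourhood of $\{|\xi|^{2s}\leq\lambda\}$ and put $a=(1-\chi)/(|\xi|^{2s}-\lambda)$, so that
\[
\widehat\phi=\chi\,\widehat\phi+a\,\widehat f.
\]
The first term is the Fourier transform of a smooth function. The multiplier $a$ is smooth and satisfies $|\partial^\alpha a(\xi)|\leq C_\alpha(1+|\xi|)^{-2s-|\alpha|}$ for all multi-indices $\alpha$. Such a multiplier does not enlarge the singular support of a tempered distribution \cite[Section 18.1]{H}. Hence $\phi\in C^\infty(\Omega)$.

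\end{document}
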